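\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Hol}{\mathcal{H}(\D)}
\newcommand{\B}{\mathscr{B}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\Ap}{A^p_{\omega_p}}

\begin{document}

\title[An elementary norm estimate for words of paraproducts]
{An elementary proof of the norm estimate for words of analytic
paraproducts on Bergman spaces with rapidly decreasing weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analytic function $g$ on the unit disc induces the paraproducts $M_gf=gf$,
$T_gf=\int_0^z fg'$ and $S_gf=\int_0^z f'g$. Cascante, F\`abrega, Pascuas and
Pel\'aez proved that, if $e^{-2\varphi}$ is a smooth rapidly decreasing weight
and $0<p<\infty$, then a product of $N$ of these operators, $n$ of which are
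$T_g$, has norm comparable to $\sup|g|^{N-n}|g'|^n(1+\varphi')^{-n}$ on the
Bergman space $A^p$ with weight $e^{-p\varphi}$. We give a short
self-contained proof, based on Cauchy's estimates and subharmonicity, which
treats all products and all exponents at once. It only requires that the
radial $C^2$ function $\varphi$ be unbounded and satisfy
$0\le\Delta\varphi\le C(1+\varphi')^2$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Hol$ for the analytic functions on the unit disc $\D$, and $dA$ for
normalized area measure. Given a radial weight $\omega=e^{-2\varphi}$ and
$0<p<\infty$, put $\omega_p=\omega^{p/2}$. The Bergman space $\Ap$ is the set
of $f\in\Hol$ with
\[
\|f\|^p:=\int_\D|f|^pe^{-p\varphi}\,dA<\infty,
\]
and $\Ap(0)$ is its subspace defined by $f(0)=0$. The norms of a linear
operator $L$ on these two spaces, finite or not, are denoted by $\|L\|$ and
$\|L\|_0$.

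Each $g\in\Hol$ induces three \emph{analytic paraproducts},
\[
M_gf=gf,\qquad T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\qquad
S_gf(z)=\int_0^zf'(\zeta)g(\zeta)\,d\zeta,
\]
and a composition of $N$ of them is called an \emph{$N$-letter $g$-word}. On
Hardy and standard Bergman spaces, the boundedness of $T_g$ was described in
\cite{AC,AS1,AS2}. The study of compositions on those spaces began in
\cite{ACFPP1}, and all bounded words were found in \cite{ACFPP2}. For rapidly
decreasing weights, $T_g$ was treated in \cite{PP}. Partial results on words
for general radial weights appear in \cite{CFPP1}.

Cascante, F\`abrega, Pascuas and Pel\'aez \cite{CFPP2} then characterized the
bounded words for the class $\SW$ of \emph{smooth rapidly decreasing} weights.
Every $\omega=e^{-2\varphi}$ in this class has the following two properties:
\begin{itemize}
\item[(a)] $\varphi\in C^2(\D)$ is radial, positive and increasing in $|z|$,
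with $\Delta\varphi>0$.
\item[(b)] $\Delta\varphi(z)\simeq\tau(|z|)^{-2}$ for a positive decreasing
$\tau\in C^1[0,1)$ such that $\tau(r)\to0$ and $\tau'(r)\to0$ as $r\to1^-$.
\end{itemize}
Here $X\lesssim Y$ means $X\le CY$ for a constant $C$, and $X\simeq Y$ means
$X\lesssim Y\lesssim X$. The definition of $\SW$ also includes the convexity
of $\varphi$ and further regularity of $\tau$, which we shall not use. All we
need is the following consequence of (a) and (b) (see
Proposition~\ref{prop:phi}), where $\varphi'$ is the radial derivative:
\begin{equation}\label{eq:H}
\varphi\in C^2(\D)\text{ is radial and unbounded, and }\
0\le\Delta\varphi\lesssim(1+\varphi')^2 .
\end{equation}
As in \cite{CFPP2}, for $s\ge1$ the class $\B^s_\varphi$ consists of the
$g\in\Hol$ with
\[
\|g\|^s_{\B^s_\varphi}:=
\sup_{z\in\D}\frac{s|g(z)|^{s-1}|g'(z)|}{1+\varphi'(|z|)}<\infty .
\]
Our purpose is to give a simple proof of the next result, which for
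$\omega\in\SW$ is \cite[Theorem~1.1]{CFPP2}.

\begin{theorem}\label{thm:main}
Let $\omega=e^{-2\varphi}\in\SW$ or, more generally, let $\varphi$ satisfy
\eqref{eq:H}. Let $0<p<\infty$ and $g\in\Hol$, and let $L_g$ be a $g$-word
with $N\ge1$ letters, exactly $n$ of which are $T_g$.
\begin{itemize}
\item[\textsf{a)}] If $n=0$, then
$\|L_g\|\simeq\|L_g\|_0\simeq\|g\|^N_{H^\infty}$.
\item[\textsf{b)}] If $n\ge1$ and $s=N/n$, then
$\|L_g\|\simeq\|L_g\|_0\simeq\|g\|^N_{\B^s_\varphi}$.
\end{itemize}
The constants depend only on $\varphi$, $p$ and $N$, and infinite values are
allowed. Thus the boundedness of $L_g$ on $\Ap$, or on $\Ap(0)$, is equivalent
to $g\in H^\infty$ in the first case and to $g\in\B^s_\varphi$ in the second.
\end{theorem}

The proof in \cite{CFPP2}, the only one we know of, follows the scheme of
\cite{ACFPP2}. Part \textsf{b)} is reduced to the words $S_g^mT_g^n$ by an
algebraic decomposition from \cite{ACFPP2}, a lower bound in terms of
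$\|T_g\|$ from \cite{CFPP1}, and the nesting of the classes $\B^s_\varphi$.
These words are then compared with the operators
$f\mapsto|g|^{\sigma\ell}T_g^\ell f$, whose norms are estimated by two
inductions on $\ell$. That step uses a Littlewood--Paley formula, Stokes'
theorem and the Bergman kernel estimates of \cite{HLS}. Part \textsf{a)} is
derived separately from \cite{CFPP1}.

None of these tools is needed here. Our argument rests on three observations.
First, every word is a single integral: if $f(0)=0$, then
\[
L_gf(z)=\int_0^zP(g(z),g(\zeta))\,f'(\zeta)\,d\zeta,
\]
where $P(x,y)$ is a homogeneous polynomial of degree $N$ divisible by
$(x-y)^n$. Second, the condition on $g$ bounds any kernel of this form
pointwise, and this gives the upper estimate. Third, as $\zeta\to z$ the
leading term of the kernel is $g(z)^{N-n}g'(z)^n(z-\zeta)^n/n!$, whatever the
order of the letters. Testing $L_g$ on a function with a zero of high order at
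the origin isolates this term and gives the lower estimate. The test function
is any near-extremal function for a point evaluation. We never compute the
norm of that evaluation; we only need a doubling property, which follows from
a quadratic change of variable.

Several ingredients have antecedents. The integral formula extends Cauchy's
formula for repeated integration and is a kernel counterpart of
\cite[Theorem~3.1]{ACFPP2}; the action of $S_g$ and $T_g$ on polynomials in
$g$ is computed in \cite[Section~3]{ACFPP1}. The pointwise bound is a variant
of the Lipschitz descriptions of the symbols in \cite[Section~2]{ACFPP2} and
\cite[Section~3]{CFPP2}. Dilating the symbol, so that error terms are finite
and can be absorbed, is a device taken from
\cite{ACFPP1,ACFPP2,CFPP1,CFPP2}. Cutting the disc into annuli on which the
weight is almost constant is standard (compare \cite{PavP}). Finally, our test
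combines the classical proof that pointwise multipliers are bounded
\cite[Lemma~11]{DRS} with the familiar recovery of a principal symbol from
high frequencies. These references are given for credit only, and all the
steps are proved below.

Section~\ref{sec:aux} contains the integral formula and the doubling property,
and Section~\ref{sec:symbols} the pointwise bound. In
Section~\ref{sec:reduction} we deduce Theorem~\ref{thm:main} from an upper and
a lower estimate, which occupy Sections~\ref{sec:upper} and~\ref{sec:lower}.
Section~\ref{sec:examples} lists some weights satisfying \eqref{eq:H}.

\section{Auxiliary results}\label{sec:aux}

\subsection{Properties of the weight}
It is convenient to replace $1+\varphi'$ by
\[
\psi(r):=1+r\varphi'(r),\qquad\text{which satisfies}\quad
\psi(0)=1,\quad\psi'(r)=r\,\Delta\varphi(r).
\]
The first part of the next proposition is known; see
\cite[Proposition~2.1]{CFPP2}.

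\begin{proposition}\label{prop:phi}
Conditions \textup{(a)} and \textup{(b)} imply \eqref{eq:H}. If \eqref{eq:H}
holds, then $\psi$ is nondecreasing and unbounded,
$\psi\le1+\varphi'\lesssim\psi$, and there is $\kappa>0$ such that
\begin{equation}\label{eq:lip}
\psi'\le\kappa\psi^2,\qquad\text{that is,}\qquad|(1/\psi)'|\le\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Under either hypothesis $\psi'\ge0$, so $\varphi'\ge0$ and
$1\le\psi\le1+\varphi'$. Since $\varphi'$ is bounded on $[0,\frac12]$, we also
have $1+\varphi'\lesssim\psi$.

Assume (a) and (b). Then $\tau'$ is bounded, so
$(1/\tau)'\lesssim\tau^{-2}\lesssim\psi'$ on $[\frac12,1)$. Integration gives
$1/\tau\lesssim\psi$, whence $\Delta\varphi\lesssim(1+\varphi')^2$. Moreover
$\tau(r)\lesssim1-r$, so $1+\varphi'(r)\gtrsim(1-r)^{-1}$ and $\varphi$ is
unbounded.

If \eqref{eq:H} holds, then $\psi'\le\Delta\varphi\lesssim\psi^2$, and $\psi$
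is unbounded because $\varphi$ is.
\end{proof}

In the rest of the paper $\varphi$ satisfies \eqref{eq:H}, and $L_g$ has $N$
letters, exactly $n$ of which are $T_g$. Unless otherwise stated, implicit
constants depend only on $\varphi$, $p$ and $N$.

\subsection{Words as integral operators}

\begin{proposition}\label{prop:kernel}
There are homogeneous polynomials $P(x,y)$ and $Q(x,y)$ of degree $N$
\textup{(}$Q$ may be zero\textup{)}, independent of $g$ and divisible by
$(x-y)^n$, such that
\begin{equation}\label{eq:kernel}
L_gf(z)=Q(g(z),g(0))\,f(0)+\int_0^zP(g(z),g(\zeta))\,f'(\zeta)\,d\zeta
\end{equation}
for all $f\in\Hol$, and
\begin{equation}\label{eq:leading}
P(x,y)\equiv\frac{y^{N-n}(x-y)^n}{n!}\pmod{(x-y)^{n+1}}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $N$. For the identity operator ($N=0$) take $P=Q=1$.
Suppose that the pair $(P,Q)$ works for $L_g$, and write
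$JP(x,y)=\int_y^xP(t,y)\,dt$. Then \eqref{eq:kernel} holds for $M_gL_g$,
$T_gL_g$ and $S_gL_g$ with the respective pairs
\[
(xP,\ xQ),\qquad(JP,\ JQ),\qquad\bigl(xP-JP,\ xQ-JQ-yQ(y,y)\bigr).
\]
The first case is clear. In the second, $JP$ and $JQ$ vanish for $x=y$, so
both sides of the formula vanish at $z=0$ and have derivative $g'L_gf$. The
third follows from the first two and $S_gF=M_gF-T_gF-g(0)F(0)$.

The new polynomials are homogeneous of degree $N+1$. The divisibility and
\eqref{eq:leading} pass to the new words because $x\equiv y$ modulo $x-y$,
\[
J\bigl(y^k(x-y)^j\bigr)=\frac{y^k(x-y)^{j+1}}{j+1},
\]
and $Q(y,y)=0$ when $n\ge1$.
\end{proof}

For $|w|\le1$ put $g_w(z)=g(wz)$. The following is the version for $\Ap(0)$ of
a dilation inequality from \cite{ACFPP1} and \cite[Proposition~2.4]{CFPP1}.

\begin{proposition}\label{prop:dilation}
If $0<t<1$, then $\|L_{g_t}\|_0\le\|L_g\|_0$.
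\end{proposition}

\begin{proof}
If $|w|=1$, then $L_{g_w}f_w=(L_gf)_w$, so $\|L_{g_w}\|_0=\|L_g\|_0$. By
\eqref{eq:kernel}, for fixed $f\in\Ap(0)$ and $z\in\D$ the function
$w\mapsto L_{g_w}f(z)$ is analytic on $\overline{\D}$. Hence, by
subharmonicity,
\[
|L_{g_t}f(z)|^p\le
\int_{|w|=1}|L_{g_w}f(z)|^p\,\frac{1-t^2}{|w-t|^2}\,\frac{|dw|}{2\pi}.
\]
Now integrate against $e^{-p\varphi(z)}\,dA(z)$.
\end{proof}

\subsection{An estimate for point evaluations}
For a positive integer $\lambda$ and $0<t<1$, let
\[
E_\lambda(t):=\sup\{|u(t)|:u\in\Hol,\ \|z^\lambda u\|\le1\}.
\]
This number is positive, and it is finite because $|u|^p$ is subharmonic. By
rotation invariance and the maximum principle,
\begin{equation}\label{eq:eval}
|u(\zeta)|\le E_\lambda(t)\,\|z^\lambda u\|\qquad(u\in\Hol,\ |\zeta|\le t).
\end{equation}
In particular, $E_\lambda$ is nondecreasing.

\begin{proposition}\label{prop:doubling}
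Let $\frac12\le r<1$ and $R=r+\frac1{6\kappa\psi(r)}$, and let
$\lambda\ge2\psi(r)$ be an integer. Then $R<1$, $\psi(R)\le2\psi(r)$, and
\[
E_\lambda(R)\le3\cdot8^{1/p}\,E_\lambda(r).
\]
\end{proposition}

\begin{proof}
Choose $b\in(r,1)$ with $\psi(b)=\lambda+1$, and let $c=\sqrt{rb}$. By
\eqref{eq:lip},
\[
c-r=\frac{\sqrt r\,(b-r)}{\sqrt b+\sqrt r}\ge\frac{b-r}3
\ge\frac1{3\kappa}\Bigl(\frac1{\psi(r)}-\frac1{\psi(b)}\Bigr)\ge R-r .
\]
So $R\le c<1$, and \eqref{eq:lip} also gives $1/\psi(R)\ge5/(6\psi(r))$.

The function $W(t)=t^\lambda e^{-\varphi(t)}$ satisfies
$tW'(t)/W(t)=\psi(b)-\psi(t)$, so it is nondecreasing on $[0,b]$ and
nonincreasing on $[b,1)$. Since $\sqrt{bt}$ lies between $t$ and $b$,
\begin{equation}\label{eq:W}
W(t)\le W(\sqrt{bt})\qquad(0\le t<1).
\end{equation}
Given $u\in\Hol$, define $v\in\Hol$ by
\[
v\Bigl(\frac{w^2}b\Bigr)=\frac12\Bigl(1+\frac wc\Bigr)u(w)
+\frac12\Bigl(1-\frac wc\Bigr)u(-w)\qquad(|w|<\sqrt b);
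\]
this is possible because the right side is even in $w$. Then $v(r)=u(c)$, and
$|v(w^2/b)|\le3\max\{|u(w)|,|u(-w)|\}$ because $c\ge\frac12$. The map
$w\mapsto w^2/b$ sends $\{|w|<\sqrt b\}$ two-to-one onto $\D$, with Jacobian
$4|w|^2/b^2\le8$. Hence, by \eqref{eq:W},
\[
\|z^\lambda v\|^p\le4\cdot3^p\int_{|w|<\sqrt b}
\bigl(|u(w)|^p+|u(-w)|^p\bigr)W(|w|)^p\,dA(w)
\le8\cdot3^p\,\|z^\lambda u\|^p .
\]
Therefore $E_\lambda(R)\le E_\lambda(c)\le3\cdot8^{1/p}E_\lambda(r)$.
\end{proof}

\section{A pointwise estimate for the symbols}\label{sec:symbols}

The two cases of Theorem~\ref{thm:main} are governed by the single quantity
\[
[g]:=\sup_{z\in\D}\frac{|g(z)|^{N-n}|g'(z)|^n}{\psi(|z|)^n}.
\]
Indeed, $[g]=\|g\|^N_{H^\infty}$ if $n=0$, and
$[g]\simeq\|g\|^N_{\B^{N/n}_\varphi}$ if $n\ge1$. A factor with exponent $0$
is always read as $1$.

\begin{proposition}\label{prop:pointwise}
Let $P(x,y)$ be any homogeneous polynomial of degree $N$ divisible by
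$(x-y)^n$. If $[g]<\infty$, then
\[
|P(g(z),g(\zeta))|\le C\,[g]\,
\Bigl(\int_{[\zeta,z]}\psi(|w|)\,|dw|\Bigr)^n\qquad(z,\zeta\in\D),
\]
where $[\zeta,z]$ is the line segment and $C$ depends only on $P$ and $N$.
\end{proposition}

\begin{proof}
Let $x=g(z)$, $y=g(\zeta)$ and $\rho=\max\{|x|,|y|\}$. Then
$|P(x,y)|\le C\rho^{N-n}|x-y|^n$, which settles the case $n=0$.

Let $n\ge1$ and $\sigma=(N-n)/n$. The path $g([\zeta,z])$ has length at least
$|x-y|$. Follow it from an endpoint of modulus $\rho$ for a length
$|x-y|/4\le\rho/2$. On that portion $|g|\ge\rho/2$, and so
\[
\Bigl(\frac\rho2\Bigr)^\sigma\,\frac{|x-y|}4
\le\int_{[\zeta,z]}|g(w)|^\sigma|g'(w)|\,|dw|
\le[g]^{1/n}\int_{[\zeta,z]}\psi(|w|)\,|dw| .
\]
Raising this to the power $n$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Reduction to the case
$[g]<\infty$}\label{sec:reduction}

The next two sections establish the following estimates.

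\begin{theorem}\label{thm:upper}
If $[g]<\infty$, then $\|L_g\|\lesssim[g]$.
\end{theorem}

\begin{theorem}\label{thm:lower}
If $[g]<\infty$, then $[g]\lesssim\|L_g\|_0$.
\end{theorem}

Assume them for the moment, and let $g\in\Hol$ be arbitrary. For $0<t<1$ we
have $[g_t]<\infty$. As $t\to1^-$, $g_t\to g$ and $(g_t)'\to g'$ pointwise.
Thus the two theorems and Proposition~\ref{prop:dilation} give
\[
[g]\le\sup_{0<t<1}[g_t]\lesssim\sup_{0<t<1}\|L_{g_t}\|_0
\le\|L_g\|_0\le\|L_g\|\lesssim[g],
\]
the last inequality being trivial if $[g]=\infty$. This proves both parts of
Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The function $\Phi(r)=r+\varphi(r)-\varphi(0)$ is an increasing bijection of
$[0,1)$ onto $[0,\infty)$, and $\psi\le\Phi'\lesssim\psi$. For
$j=0,1,\dots$ put $r_j=\Phi^{-1}(j)$ and $d_j=r_{j+1}-r_j$. By \eqref{eq:lip},
$(\log\psi)'\le\kappa\Phi'$, so
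$\psi(r_j)\le\psi(r_{j+1})\le e^\kappa\psi(r_j)$. The mean value theorem for
$\Phi$ then gives $d_j\simeq1/\psi(r_j)$. Consequently,
\begin{equation}\label{eq:annuli}
d_{j+1}\simeq d_j,\qquad d_j\lesssim d_i\quad(i\le j),\qquad
e^{-\varphi}\simeq e^{-j}\ \text{ on }[r_j,r_{j+1}].
\end{equation}

Let $f\in\Ap$. Denote by $D_i(\theta)$ the open disc with centre
$r_ie^{\mathrm{i}\theta}$ and radius $d_i+d_{i+1}$, which lies in
$\{|w|<r_{i+2}\}$, and set
\[
F_i(\theta):=\Bigl(\frac1{d_i^2}\int_{D_i(\theta)}|f|^p\,dA\Bigr)^{1/p}.
\]
For a fixed $w$, the set of $\theta\in[0,2\pi]$ with $w\in D_i(\theta)$ has
measure $\lesssim d_i$. This holds for $i\ge1$ because $r_i\ge r_1>0$, and for
$i=0$ because $d_0=r_1$. By Fubini's theorem,
\begin{equation}\label{eq:means}
d_i\int_0^{2\pi}F_i(\theta)^p\,d\theta\lesssim\int_{|w|<r_{i+2}}|f|^p\,dA .
\end{equation}

If $\zeta=te^{\mathrm{i}\theta}$ and $r_i\le t\le r_{i+1}$, then $D_i(\theta)$
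contains the disc with centre $\zeta$ and radius $d_{i+1}\simeq d_i$. The
subharmonicity of $|f|^p$ and Cauchy's estimate therefore give
\[
|f(\zeta)|+d_i|f'(\zeta)|\lesssim F_i(\theta).
\]
If moreover $t\le r<r_{j+1}$, then $\int_t^r\psi\le\Phi(r)-\Phi(t)\le j+1-i$.
Now integrate along the radius in \eqref{eq:kernel} and apply
Proposition~\ref{prop:pointwise} to $P$ and $Q$. For $r_j\le r<r_{j+1}$ we
obtain
\[
|L_gf(re^{\mathrm{i}\theta})|
\lesssim[g]\sum_{i=0}^j(j+1-i)^nF_i(\theta)
\lesssim[g]\max_{0\le i\le j}(j+1-i)^{n+2}F_i(\theta),
\]
since $\sum k^{-2}<\infty$. Take $p$-th powers, bound the maximum by the sum,
and integrate. By \eqref{eq:annuli} and \eqref{eq:means},
\begin{align*}
\|L_gf\|^p
&\lesssim[g]^p\sum_{i=0}^\infty
\Bigl(\sum_{j=i}^\infty d_je^{-pj}(j+1-i)^{(n+2)p}\Bigr)
\int_0^{2\pi}F_i(\theta)^p\,d\theta\\
&\lesssim[g]^p\sum_{i=0}^\infty e^{-pi}\,d_i\int_0^{2\pi}F_i(\theta)^p\,d\theta\\
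&\lesssim[g]^p\int_\D|f(w)|^p\sum_{i>\Phi(|w|)-2}e^{-pi}\,dA(w)
\lesssim[g]^p\,\|f\|^p .
\end{align*}
This proves Theorem~\ref{thm:upper}.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We may assume that $\|L_g\|_0<\infty$. Let $h=g^{N-n}(g')^n$. Fix $K\ge2$ and
$a\in\D$ with $r=|a|\ge\frac12$. Put $\mu=\psi(r)\ge1$, choose an integer
$\lambda$ with $K\mu\le\lambda\le2K\mu$, and let $R$ be as in
Proposition~\ref{prop:doubling}. \emph{No implicit constant in this section
depends on $K$ or $a$.}

\medskip\noindent\textsf{The test function.}
By the definition of $E_\lambda(r)$ and a rotation, there is $u\in\Hol$ such
that $u(a)=1$ and $f=z^\lambda u$ satisfies $\|f\|\le2/E_\lambda(r)$. By
\eqref{eq:eval} and Proposition~\ref{prop:doubling},
\begin{equation}\label{eq:u}
|u(\zeta)|\lesssim1\qquad(|\zeta|\le R).
\end{equation}
Each of $M_g$, $S_g$ and $T_g$ maps $z^\lambda\Hol$ into itself. So
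\eqref{eq:eval} applies to $z^{-\lambda}L_gf$, and it yields
\begin{equation}\label{eq:Lfa}
|L_gf(a)|\le r^\lambda E_\lambda(r)\,\|L_gf\|\le2r^\lambda\|L_g\|_0 .
\end{equation}

\medskip\noindent\textsf{The main term of $L_gf(a)$.}
Let $P$ be as in Proposition~\ref{prop:kernel}. By \eqref{eq:leading}, the
function
\[
H(\zeta):=\frac{P(g(a),g(\zeta))}{(a-\zeta)^n}
\]
is analytic on $\D$, and $H(a)=h(a)/n!$. Since $\psi\le2\mu$ on $[0,R]$,
Proposition~\ref{prop:pointwise} shows that $|H(\zeta)|\lesssim[g]\mu^n$ for
$|\zeta|\le R$. As $R-r\simeq1/\mu$, this bound, \eqref{eq:u} and Cauchy's
estimate give
\begin{equation}\label{eq:cauchy}
|(Hu)'(\zeta)|+|(Hu')(\zeta)|\lesssim[g]\,\mu^{n+1}\qquad(|\zeta|\le r).
\end{equation}
Substituting $\zeta=ta$ in \eqref{eq:kernel}, we find that
\[
\frac{L_gf(a)}{a^{\lambda+n}}=\int_0^1\lambda t^{\lambda-1}(1-t)^n\,G(t)\,dt,
\qquad G(t):=(Hu)(ta)+\frac{ta}\lambda\,(Hu')(ta).
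\]
By \eqref{eq:cauchy} and $u(a)=1$,
\[
\Bigl|G(t)-\frac{h(a)}{n!}\Bigr|
\lesssim[g]\,\mu^{n+1}\Bigl(1-t+\frac1\lambda\Bigr)\qquad(0\le t\le1).
\]
For $k=n$ and $k=n+1$ we have
$\int_0^1\lambda t^{\lambda-1}(1-t)^k\,dt=\binom{\lambda+k}{k}^{-1}
\simeq\lambda^{-k}$. Hence
\[
\frac{|h(a)|}{\lambda^n}\lesssim\frac{|L_gf(a)|}{r^{\lambda+n}}
+[g]\,\frac{\mu^{n+1}}{\lambda^{n+1}} .
\]

\medskip\noindent\textsf{Conclusion.}
Multiply by $(\lambda/\mu)^n\simeq K^n$, and use \eqref{eq:Lfa} and
$r\ge\frac12$. This gives
\[
\frac{|h(a)|}{\psi(|a|)^n}\lesssim K^n\|L_g\|_0+\frac{[g]}K
\qquad(\tfrac12\le|a|<1).
\]
The same estimate holds for $|a|<\frac12$, by the maximum principle for $h$
and because $\psi\simeq1$ on $[0,\frac12]$. So there is
$C=C(\varphi,p,N)\ge1$ such that
\[
[g]\le CK^n\|L_g\|_0+\frac CK\,[g]\qquad(K\ge2).
\]
Since $[g]<\infty$, the choice $K=2C$ yields $[g]\le(2C)^{n+1}\|L_g\|_0$. This
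proves Theorem~\ref{thm:lower}, and with it Theorem~\ref{thm:main}.\qed

\section{Examples}\label{sec:examples}

For $\alpha>0$, the function $\varphi(z)=\frac\alpha p\log\frac1{1-|z|^2}$
satisfies \eqref{eq:H}, because $\Delta\varphi$ and $(1+\varphi')^2$ are both
comparable to $(1-|z|)^{-2}$. Theorem~\ref{thm:main} therefore also contains
the case $\alpha>0$ of \cite[Theorem~1.1]{ACFPP2}, which concerns the standard
weights $(1-|z|^2)^\alpha$. These weights lie outside $\SW$.

If $\varphi$ satisfies \eqref{eq:H}, then so does $c\varphi$ for $c>0$. So
does $e^\varphi$, since $\varphi(r)$ and $\varphi'(r)$ tend to $\infty$ as
$r\to1^-$, and hence
\[
0\le\Delta e^\varphi=e^\varphi\bigl(\Delta\varphi+(\varphi')^2\bigr)
\lesssim e^\varphi(1+\varphi')^2\lesssim(1+e^\varphi\varphi')^2 .
\]
Starting from the logarithm above, we obtain $c(1-|z|^2)^{-\alpha}$ and all
its iterated exponentials, which are the main examples of \cite{CFPP2}.

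\end{document}
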